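\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\nb}{\nabla}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Random walks among intermittent conductances]{A Harnack inequality and a local limit theorem for random walks among intermittent conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk on $\Z^d$, $d\ge2$, among time-dependent conductances which are allowed to vanish, so that at every instant the walker may be confined to a finite set. We prove a parabolic Harnack inequality and, in stationary ergodic environments, a quenched local limit theorem. Ellipticity is replaced by a moment bound involving the time one must wait for an edge to open. The results cover dynamical percolation at every positive density, where they also give two-sided Gaussian bounds. The proof adapts a dichotomy from mobile data assimilation, with the open edges playing the part of the observation window.
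\end{abstract}
\maketitle

\section{Introduction}

The random conductance model describes diffusion in a disordered medium. A central limit theorem for this model says how much mass the walk places in macroscopic sets. A local limit theorem says that the probability of each individual site is asymptotically Gaussian, and it requires a regularity theory for the associated heat equation. For uniformly elliptic conductances such a theory is available in both the static and the dynamic case \cite{De,DD}. For static degenerate media, local limit theorems were proved on supercritical percolation clusters in \cite{BH} and under moment conditions in \cite{ADS,BS}.

For dynamic degenerate media, Andres, Chiarini and Slowik \cite{ACS}, building on the invariance principle of \cite{ACDS}, proved a quenched local limit theorem under moment conditions on the conductances and their inverses. The conductances must therefore be positive. This excludes the basic examples of evolving networks, such as dynamical percolation \cite{PSS,PSoS,Gu} and conductances generated by an exclusion process \cite{Av}. In these examples edges switch off completely, and all open clusters may be finite at all times.

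Less is known when conductances vanish. Mourrat and Otto \cite{MO} proved on-diagonal upper bounds for the heat kernel; see \cite{Da,ACSY} for developments of their method. Biskup and Rodriguez \cite{BR} proved a quenched invariance principle for bounded conductances, provided the waiting time of an edge has more than $4d$ moments. To our knowledge the local limit theorem, the Harnack inequality and quenched pointwise Gaussian lower bounds have remained open in this setting, even for dynamical percolation.

A similar difficulty appears in the work of Biswas, Bradshaw and Jolly \cite{BBJ} on data assimilation for the Navier--Stokes equations. Their feedback acts only in a window that travels across the domain, so it is not coercive at any fixed time. They distinguish two scenarios. Either the error is dissipating quickly, or it changes so slowly that the window reaches it before it can move away. In both cases energy is lost.

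In this paper we regard the open edges as such a window and apply this alternative to one edge at a time. The outcome is a gradient estimate which holds across closed edges, both for arbitrary nonnegative subsolutions and for truncated logarithms of solutions. From it we obtain the Harnack inequality, the local limit theorem and Gaussian bounds.

\subsection{Notation and preliminaries}

Let $d\geq2$, let $|x|$ be the maximum norm, and put $B_R=\{x\in\Z^d:|x|\le R\}$. Each nearest-neighbor edge $e=xy$ carries a conductance $a_t(e)\in[0,\infty)$ which is locally integrable in $t\in\R$. We write $\nb f(e)=f(y)-f(x)$, with edges oriented in the positive coordinate directions, and
\[
\cL f(x)=\sum_{y\sim x}a_t(xy)\big(f(y)-f(x)\big),\qquad
\Gamma(f)(x)=\sum_{y\sim x}a_t(xy)\big(f(y)-f(x)\big)^2 .
\]
We also set $m_t(x)=1+\sum_{y\sim x}a_t(xy)$.

A function $v$ ``in $J\times B$'' is defined on $B$ and its neighbors, is continuous in $t\in J$, and is absolutely continuous at the sites of $B$. Its \emph{defect} is
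\[
g=\cL v-\partial_tv\quad\text{on }J\times B.
\]
We call $v$ a \emph{solution} if $g=0$ and a \emph{subsolution} if $g\ge0$. Convex functions of solutions, and nondecreasing convex functions of subsolutions, are subsolutions.

Let $P^B(s,x;t,y)$ be the transition kernel of the walk with generator $\cL$, killed on leaving a finite set $B$. Let $P$ be its increasing limit as $B\uparrow\Z^d$. Both kernels are solutions in $(t,y)$. After the reflection $s\mapsto-s$, they are solutions in $(s,x)$ for the reflected conductances.

Given a scale $n\geq2$, we denote cylinders and their enlargements by
\[
U=[s_1,s_2;R]:=[s_1n^2,s_2n^2]\times B_{Rn},\qquad U^\sigma:=[s_1-\sigma,s_2+\sigma;R+\sigma].
\]
For $U=J\times B$ we put $\av f_U=n^{-d-2}\int_J\sum_{x\in B}f\,dt$. If $f$ lives on edges, the sum runs over the edges touching $B$. Spatial norms are normalized by $\|f\|_b^b=n^{-d}\sum|f|^b$.

Fix $\zeta_0:\Z^d\to[0,1]$ equal to $1$ on $B_n$ and to $0$ off $B_{2n}$, with $|\nb\zeta_0|\le1/n$. Write $\bar f=\sum\zeta_0^2f/\sum\zeta_0^2$. We use the Sobolev and Poincar\'e inequalities of the full lattice,
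\begin{equation}\label{SP}
\|f\|_{b^*}\le Cn\|\nb f\|_b,\qquad \sum_{B_{Rn}}|f-\bar f|\le Cn\sum_{e\subset B_{Rn}}|\nb f|.
\end{equation}
In the first, $f$ has finite support, $1\le b<d$ and $1/b^*=1/b-1/d$. In the second, $2\le R\le9$.

\subsection{The intermittent framework}

The \emph{waiting time} of an edge $e=xy$ at time $t$ is
\[
T_t(e)=\inf\Big\{T\ge1:\int_{t-T}^{t+T}a_s(e)\wedge1\,ds\ge1\Big\}.
\]
Let $I_t(e)=[t-T_t(e),t+T_t(e)]$. We measure the activity near $e$ during this interval by
\[
A_t(e)=\int_{I_t(e)}\big(m_s(x)+m_s(y)\big)\,ds .
\]
Our substitute for the resistance $1/a$ is
\begin{equation}\label{defr}
r_t(e)=1+\min\Big\{\frac1{a_t(e)},\,T_t(e)A_t(e)\Big\}.
\end{equation}
It is finite across a closed edge as long as the waiting time is finite. If $a\le1$, then $r\le C(d)T^2$.

Throughout, $p,q\in(1,\infty)$ satisfy
\begin{equation}\tag{C1}\label{C1}
\frac p{p-1}\cdot\frac{q+1}q<\frac{d+2}d .
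\end{equation}
This forces $q>d/2$, and every $q>d/2$ is admissible for large $p$. Put
\[
Q_n=[-9,9;9],\qquad Q_n^-=[-4,-3;1],\qquad Q_n^+=[3,4;1].
\]
For $\Lambda\ge1$, we say that $Q_n$ is \emph{$\Lambda$-regular} if
\begin{equation}\tag{C2}\label{C2}
\av{m^p}_{Q_n}+\av{r^q}_{Q_n}\le\Lambda .
\end{equation}
Translates of $Q_n$ are treated in the same way. Regularity is invariant under reflection of time.

\subsection{The local limit theorem}

A \emph{stationary ergodic environment} is given by a jointly measurable, measure preserving, ergodic action $\tau$ of $\R\times\Z^d$ on a probability space, with $a_t(x+e)=a_0(e)\circ\tau_{t,x}$.

\begin{theorem}\label{thm:LLT}
Let the environment be stationary and ergodic. Assume that
\[
\E\big[a_0(e)^p\big]+\E\big[r_0(e)^q\big]<\infty
\]
for every edge $e$, where $p$ and $q$ satisfy \eqref{C1}. Then there is a deterministic positive definite matrix $\Sigma$ such that, almost surely, for every compact $\mathcal K\subset(0,\infty)\times\R^d$,
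\[
\lim_{N\to\infty}\ \sup_{(t,x)\in\mathcal K}\big|N^dP(0,0;N^2t,\lfloor Nx\rfloor)-k_t(x)\big|=0 .
\]
Here $k_t$ is the centered Gaussian density with covariance $t\Sigma$. In particular, the conclusion holds if $0\le a\le1$ and $\E[T_0(e)^\gamma]<\infty$ for some $\gamma>d$ and all $e$.
\end{theorem}

This rests on a deterministic statement.

\begin{theorem}\label{thm:H}
Assume \eqref{C1}. There are $C_H$ and $n_0$, depending only on $d,p,q,\Lambda$, with the following property. If $n\ge n_0$ and $Q_n$ is $\Lambda$-regular, then every solution $u\ge0$ in $Q_n$ satisfies
\[
\sup_{Q_n^-}u\le C_H\inf_{Q_n^+}u .
\]
\end{theorem}

\begin{remark}
Condition \eqref{C1} is the condition of \cite{ACS}, and $r\le1+1/a$. So Theorem \ref{thm:LLT} contains the dynamic local limit theorem of that paper. It also applies to every environment for which the invariance principle of \cite{BR} is stated.

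For bounded conductances, the threshold $q>d/2$ for $r$ cannot be lowered; see Section \ref{sec:sharp}. If only moments of $T$ are assumed, then $\gamma>d$ suffices and $\gamma<d/2$ does not. We do not decide the range in between.
\end{remark}

\subsection{Organization and outline of the argument}

Section \ref{sec:apriori} contains the two-scenario lemma and the energy estimates to which it is applied. Bounds for a gradient in terms of time-integrated dissipation were used earlier in \cite{MO,BR,Da} to prove upper bounds. Our version keeps track of the defect, in the forms which the energy identities control. This is what allows us to treat the logarithm.

In Section \ref{sec:local} we prove a local maximum bound by Moser's iteration \cite{Mo}, and then show that positivity spreads. The classical estimate on the mean oscillation of $\log u$ is not available, because $u$ can vanish at one end of a closed edge and not at the other. In Section \ref{sec:main} we therefore pass from heat kernel bounds to the Harnack inequality, in the spirit of \cite{FS}, using the balayage argument of \cite{De,BH}. We then combine equicontinuity with homogenization, as in \cite{BH,ACS}. Section \ref{sec:ex} gives Gaussian bounds and examples.

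\section{\textit{A priori} estimates}\label{sec:apriori}

In Sections \ref{sec:apriori} and \ref{sec:local}, $Q_n$ is $\Lambda$-regular and $n\ge n_0$. The constants $c,C,n_0$ depend only on $d,p,q,\Lambda$ unless we say otherwise. Fix $\bar q<q$ such that $(p,\bar q)$ still satisfies \eqref{C1}, and define
\[
b=\frac{2\bar q}{\bar q+1},\qquad \rho=\frac b2\cdot\frac{d+2}d,\qquad \kappa=\rho\,\frac{p-1}p,\qquad \beta=1-\frac{d+2}{2(q+1)} .
\]
Then $1<b<2$, $\kappa>1$ and $0<\beta<1$.

\subsection{Bound for the waiting time}

\begin{lemma}\label{lem:T}
If $|t|\le8n^2$ and $e$ touches $B_{9n}$, then $T_t(e)\le n^{2-\beta}$.
\end{lemma}

\begin{proof}
Let $L=T_t(e)\wedge n^2$. We may assume $L\ge2$. By the definition of $T$, we have $\int_{t-L}^{t+L}a_s(e)\wedge1\,ds\le1$, and $T_s(e)\ge L/2$ whenever $|s-t|\le L/2$. Hence $a_s(e)<2/L$ on a subset of $[t-L/2,t+L/2]$ of measure at least $L/2$. On that subset $r_s(e)\ge L/2$. Now \eqref{C2} gives $(L/2)^{q+1}\le\Lambda n^{d+2}$. Thus $L\le2\Lambda n^{2-2\beta}<n^{2-\beta}$, and so $L=T_t(e)$.
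\end{proof}

\subsection{Bound for the gradient}

Let $v$ have defect $g$. We use three pairs, each consisting of a gradient $\Delta$ and a dissipation density $D$:
\begin{equation}\label{pairs}
\begin{aligned}
&\text{(i)}&\Delta&=|\nb v|,& D&=\Gamma(v)+|g|v,\quad\text{if }v\ge0;\\
&\text{(ii)}&\Delta&=|\nb v|\wedge1,& D&=\Gamma(v)+|g|;\\
&\text{(iii)}&\Delta&=|\nb v|,& D&=\Gamma(v)+g^2 .
\end{aligned}
\end{equation}
They will serve for subsolutions, logarithms and correctors respectively. For $e=xy$ we write $D(s,e)=D(s,x)+D(s,y)$.

\begin{lemma}\label{lem:two}
Let $e=xy$, let $T_t(e)<\infty$, and let $v$ be a function in $I_t(e)\times\{x,y\}$. For each pair in \eqref{pairs},
\[
\Delta(t,e)^2\le CA_t(e)\int_{I_t(e)}D(s,e)\,ds ,
\]
where $C$ is an absolute constant.
\end{lemma}

The point is that a difference across a closed edge has a cost in either case. If it persists, it is dissipated when the edge opens. If it does not, one endpoint has changed its value, which also requires dissipation.

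\begin{proof}
Write $I=I_t(e)$, $A=A_t(e)$ and $\lambda=|\nb v(t,e)|$. Note that $A\ge|I|\geq 1$.

\emph{Scenario 1: both $v(\cdot,x)$ and $v(\cdot,y)$ oscillate by at most $\lambda/4$ on $I$.} Then $|\nb v(s,e)|\ge\lambda/2$ on $I$. Since $\int_Ia_s(e)\,ds\ge1$, we get $\int_I\Gamma(v)(x)\,ds\ge\lambda^2/4$. This proves all three cases.

\emph{Scenario 2: one of them, say $v(\cdot,x)$, has oscillation $\Theta>\lambda/4$.} All functions below are evaluated at $x$. By the Cauchy--Schwarz inequality,
\[
F:=\int_I|\cL v|\,ds\le\Big(A\int_I\Gamma(v)\,ds\Big)^{1/2}.
\]
Moreover $\Theta\le F+\int_I|g|$. Case (iii) follows from $(\int_I|g|)^2\le A\int_Ig^2$. Case (ii) follows from $\Theta\wedge1\le F+(\int_I|g|)^{1/2}$.

In case (i), let $w=v-\min_Iv$. Then $0\le w\le\Theta\wedge v$, and $w$ takes both of the values $0$ and $\Theta$. Therefore
\[
\frac{\Theta^2}2\le\int_Iw\,|\partial_sw|\,ds\le\Theta F+\int_I|g|v\,ds .
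\]
Young's inequality gives $\Theta^2\le4F^2+4\int_I|g|v$.
\end{proof}

\begin{lemma}\label{lem:grad}
Let $\delta\ge n^{-\beta}$ and let $v$ be a function in $U^\delta\subset[-8,8;8]$. For each pair in \eqref{pairs},
\begin{equation}\label{grad}
\av{\Delta^b}_U^{2/b}\le C\av D_{U^\delta}.
\end{equation}
Similarly, suppose that $v$ is defined on $\R\times\Z^d$ in a stationary environment, and that $\Delta$ and $D$ are stationary fields. Then
\begin{equation}\label{gradE}
(\E\Delta^b)^{2/b}\le C\,\E D,
\end{equation}
where $C$ depends only on $q$, $\bar q$ and an upper bound for $\E r^q$.
\end{lemma}

\begin{proof}
Let $\varepsilon=q/\bar q-1$ and $W=r^{1+\varepsilon}$. If the minimum in \eqref{defr} equals $1/a$, then $W^{-1}\le a$. Otherwise $T<\infty$ and $W^{-1}A\le T^{-1-\varepsilon}$. Since $T_t(e)\ge1\vee|t-s|$ for $s\in I_t(e)$, Lemma \ref{lem:two} shows that in all cases
\[
\frac{\Delta(t,e)^2}{W_t(e)}\le D(t,e)+C\int_{I_t(e)}\frac{D(s,e)}{(1\vee|t-s|)^{1+\varepsilon}}\,ds .
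\]
The kernel is integrable. By Lemma \ref{lem:T}, when $(t,e)$ ranges over $U$ the right side involves only points of $U^\delta$. Hence $\av{\Delta^2/W}_U\le C\av D_{U^\delta}$. H\"older's inequality gives
\[
\av{\Delta^b}_U\le\av{W^{\bar q}}_U^{1-b/2}\av{\Delta^2/W}_U^{b/2},
\]
and $W^{\bar q}=r^q$. This proves \eqref{grad}. Taking expectations in place of averages proves \eqref{gradE}.
\end{proof}

\subsection{Energy estimate for subsolutions}

\begin{lemma}\label{lem:energy}
Let $6n^{-\beta}\le\delta\le1$, let $U=J\times B$, and let $v\ge0$ be a subsolution in $U^\delta\subset[-8,8;8]$. Then
\begin{equation}\label{RH}
\sup_{t\in J}n^{-d}\sum_Bv^2+\av{mv^{2\kappa}}_U^{1/\kappa}\le C\delta^{-2}\av{mv^2}_{U^\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal E=\delta^{-2}\av{mv^2}_{U^\delta}$ and $D=\Gamma(v)+gv$. We have
\[
\partial_t(v^2)=\cL(v^2)-\Gamma(v)-2gv\le\cL(v^2)-D .
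\]
Take a cutoff $0\le\zeta\le1$ equal to $1$ on $U^{2\delta/3}$ and to $0$ off $U^{5\delta/6}$, with $|\nb\zeta|\le C/(\delta n)$ and $|\partial_t\zeta|\le C/(\delta n^2)$. Summation by parts and Young's inequality give
\begin{align*}
\sum_x\zeta^2\cL(v^2)&\le\sum_{e=xy}a\,|\nb\zeta|\,\big(\zeta(x)+\zeta(y)\big)\,|\nb v|\,\big(v(x)+v(y)\big)\\
&\le\frac12\sum_x\zeta^2\Gamma(v)+\frac C{\delta^2n^2}\sum_x mv^2 .
\end{align*}
The last sum is over the sites of $U^\delta$, because $\delta n/6\ge1$. Integrating in time, we obtain
\begin{equation}\label{cacc}
\sup_t\|\zeta v\|_2^2+n^2\av D_{U^{2\delta/3}}\le C\mathcal E .
\end{equation}
This bounds the first term in \eqref{RH}.

Next let $f=\tilde\zeta v$, where $\tilde\zeta$ is a similar cutoff equal to $1$ on $U$ and to $0$ off $U^{\delta/3}$. By \eqref{cacc} and Lemma \ref{lem:grad} for pair (i),
\[
\sup_t\|f\|_2^2+n^2\av{|\nb f|^b}_{U^{\delta/3}}^{2/b}\le C\mathcal E .
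\]
Since $2\rho-b=2b/d$, H\"older's inequality gives $\|f\|_{2\rho}^{2\rho}\le\|f\|_2^{2\rho-b}\|f\|_{b^*}^b$. We apply \eqref{SP} and integrate in time to get $\av{v^{2\rho}}_U\le C\mathcal E^\rho$. Finally,
\[
\av{mv^{2\kappa}}_U\le\av{m^p}_U^{1/p}\av{v^{2\rho}}_U^{1-1/p}\le C\mathcal E^\kappa. \qedhere
\]
\end{proof}

\subsection{Energy estimate for the logarithm}

\begin{lemma}\label{lem:log}
Let $u\ge1$ be a solution in $[0,9;9]$, let $K\ge1$, and put $h=(K-\log u)_+$. Then
\begin{gather}
\bar h(t)\le\bar h(0)+C\qquad\text{for }0\le t\le9n^2,\label{mean}\\
\av{|h-\bar h|}_{[2,7;4]}\le C\big(K^{1/2}+K^2n^{1-b}\big).\label{logosc}
\end{gather}
\end{lemma}

\begin{proof}
Write $h=\Psi(u)$, where $\Psi$ is convex and $\Psi'(z)=-z^{-1}\mathbf 1_{z<e^K}$. We use subscripts for values at sites. The defect of $h$ is $g_x=\sum_{y\sim x}a(xy)g_{xy}$, where
\[
g_{xy}=h_y-h_x-\Psi'(u_x)(u_y-u_x)\ge0 .
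\]
Label the endpoints of an edge so that $\lambda:=h_x-h_y\ge0$. If $\lambda>0$, then $u_x<e^K$ and $u_y/u_x\ge e^\lambda$. Thus, for every $\lambda\geq0$,
\begin{equation}\label{gxy}
g_{xy}\ge e^\lambda-1-\lambda\ge\frac{\lambda^2}2,\qquad \lambda-g_{yx}=|\Psi'(u_y)|(u_y-u_x)\le1 .
\end{equation}

Let $\zeta\ge0$ be a spatial cutoff supported in $B_{7n}$. The edge contributes $a(xy)S$ to $\frac d{dt}\sum\zeta^2h$, where
\[
S=(\zeta_y^2-\zeta_x^2)\lambda-\zeta_x^2g_{xy}-\zeta_y^2g_{yx}.
\]
If $\zeta_y>2\zeta_x$, the second part of \eqref{gxy} gives $S\le\zeta_y^2\le4|\nb\zeta|^2$. If $\zeta_y\le2\zeta_x$, then
\[
(\zeta_y^2-\zeta_x^2)\lambda\le3\zeta_x|\nb\zeta|\lambda\le\tfrac14\zeta_x^2\lambda^2+9|\nb\zeta|^2,
\]
and the first part of \eqref{gxy} gives
\begin{equation}\label{S}
S\le9|\nb\zeta|^2-\tfrac12\big(\zeta_x^2g_{xy}+\zeta_y^2g_{yx}\big).
\end{equation}
In both cases $S\le9|\nb\zeta|^2$. Taking $\zeta=\zeta_0$ and using $\av m_{Q_n}\le C$ proves \eqref{mean}.

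Now take $0\le\zeta\le1$ equal to $1$ on $B_{6n}$, with $|\nb\zeta|\le1/n$. Then \eqref{S} applies to every edge touching $B_{5n+1}$. Since $0\le h\le K$,
\[
\int_0^{9n^2}\sum_{B_{5n+1}}g\,dt\le CKn^d .
\]
Together with \eqref{gxy}, this gives $n^2\av{\Gamma(h)+g}_{[1,8;5]}\le CK$. By Lemma \ref{lem:grad} for pair (ii), the function $\Delta=|\nb h|\wedge1$ satisfies
\[
\av{\Delta^b}_{[2,7;4]}\le C(K^{1/2}/n)^b .
\]
As $|\nb h|\le\Delta+K\Delta^b$, we obtain $n\av{|\nb h|}_{[2,7;4]}\le C(K^{1/2}+K^2n^{1-b})$. The Poincar\'e inequality in \eqref{SP} now yields \eqref{logosc}.
\end{proof}

\section{Local estimates and positivity}\label{sec:local}

We begin with a local maximum bound. A related estimate for the corrector is the main analytic step in \cite{BR}. Lemma \ref{lem:energy} needs layers which are thick compared with the waiting times, so we stop the iteration after about $\log n$ steps. The price is the last term in \eqref{max}, which is harmless in all our applications.

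\begin{lemma}\label{lem:max}
If $v\ge0$ is a subsolution in $U^1\subset[-8,8;8]$, then
\begin{equation}\label{max}
\sup_Uv\le C\Big(\av v_{U^1}+n^{-d-2}\sup_{U^1}v\Big).
\end{equation}
\end{lemma}

\begin{proof}
Normalize the bracket to equal $1$, and write $M_\alpha(\sigma)=\av{mv^\alpha}_{U^\sigma}^{1/\alpha}$. By H\"older's inequality and \eqref{C2},
\[
M_{1-1/p}(1)\le C,\qquad M_2(1)\le Cn^{d+2}.
\]
Let $J=\lceil\log n\rceil$ and $\delta_j=1/(8j^2)$. Then $\sum_j\delta_j<1/4$, and $\delta_j\ge6n^{-\beta}$ for $j\le J$.

Interpolating $M_2$ between $M_{1-1/p}$ and $M_{2\kappa}$, and using \eqref{RH}, we find $\vartheta\in(0,1)$ such that
\[
M_2(\sigma)\le CM_{2\kappa}(\sigma)^\vartheta\le Cj^2M_2(\sigma+\delta_j)^\vartheta .
\]
We apply this for $j=1,\dots,J$, starting from $\sigma=1/2$. Since $\vartheta^J\log n$ is bounded,
\[
M_2(1/2)\le(Cn^{d+2})^{\vartheta^J}\prod_{j\le J}(Cj^2)^{\vartheta^{j-1}}\le C .
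\]

Next, \eqref{RH} for the subsolution $v^{\kappa^{j-1}}$ gives
\[
M_{2\kappa^j}(\sigma)\le(Cj^2)^{\kappa^{1-j}}M_{2\kappa^{j-1}}(\sigma+\delta_j).
\]
Therefore $M_{2\kappa^J}(1/4)\le CM_2(1/2)\le C$. Finally, we use the first term of \eqref{RH} for $v^{\kappa^J}$ with $\delta=1/4$. It gives
\[
\sup_Uv\le(Cn^d)^{1/(2\kappa^J)}M_{2\kappa^J}(1/4)\le C. \qedhere
\]
\end{proof}

We can now show that positivity on a fraction of the sites spreads to every site, including sites which are isolated at the time of observation.

\begin{lemma}\label{lem:pos}
Let $\theta\in(0,1]$ and let $u\ge0$ be a solution in $[0,9;9]$. Assume that $u(0,\cdot)\ge1$ on at least $\theta n^d$ sites of $B_n$. If $n\ge n_0(\theta)$, then $u\ge c(\theta)>0$ on $[3,6;3]$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:log} to $\tilde u=1+e^Ku$, and set $\theta'=5^{-d}\theta/3$. Since $h=0$ where $u\ge1$, we have $\bar h(0)\le(1-3\theta')K$. By \eqref{mean}, $\bar h(t)\le(1-2\theta')K$ for all $t$, provided $K\ge C/\theta'$.

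Suppose also that $n^{b-1}\ge K^{3/2}$. Then \eqref{logosc} and Markov's inequality give
\[
\av{\mathbf 1_{h>(1-\theta')K}}_{[2,7;4]}\le\frac C{\theta'K^{1/2}} .
\]
Where $h\le(1-\theta')K$ we have $\tilde u\ge e^{\theta'K}$. Lemma \ref{lem:max}, applied to the subsolution $1/\tilde u\le1$, therefore yields
\[
\sup_{[3,6;3]}\frac1{\tilde u}\le C\Big(\frac1{\theta'K^{1/2}}+e^{-\theta'K}+n^{-d-2}\Big).
\]
Choose first $K$ and then $n_0$ so that the right side is at most $1/2$. Then $u\ge e^{-K}$ on $[3,6;3]$.
\end{proof}

\begin{lemma}\label{lem:ker}
Let $B=B_{9n}$. If $(s,x)\in[-6,-3;3]$ and $(t,y)\in[3,6;3]$, then
\[
P^B(s,x;t,y)\ge cn^{-d}.
\]
\end{lemma}

\begin{proof}
The function $(s,x)\mapsto\sum_{z\in B_n}P^B(s,x;0,z)$ is a solution after reflection of time. It equals $1$ on $B_n$ at $s=0$. By Lemma \ref{lem:pos}, it is at least $c$ on $[-6,-3;3]$.

Fix $(s,x)$ in this cylinder and let $u=P^B(s,x;\cdot,\cdot)$. The mass of $u$ is at most $1$ at each time. So Lemma \ref{lem:max} with $U=[-1,1;1]$ gives $u(0,\cdot)\le Cn^{-d}$ on $B_n$. Since $\sum_{B_n}u(0,\cdot)\ge c$, there are constants $c',\theta>0$ such that $u(0,\cdot)\ge c'n^{-d}$ on at least $\theta n^d$ sites of $B_n$. Apply Lemma \ref{lem:pos} to $n^du/c'$.
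\end{proof}

\section{The Harnack inequality and the local limit theorem}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:H}}

\begin{proof}
Let $B=B_{9n}$, $B'=B_{3n}$ and $t_0=-6n^2$. For $t_0\le t\le9n^2$, define $w$ to equal $u$ on $B'$ and $0$ off $B$. On $B\setminus B'$, let it solve $\partial_tw=\cL w$ with $w(t_0,\cdot)=0$. By the maximum principle, $0\le w\le u$ on $B$.

The source $F=\partial_tw-\cL w$ vanishes on $B\setminus B'$. For $x\in B'$,
\[
F(t,x)=\sum_{y\sim x,\ y\notin B'}a_t(xy)\,(u-w)(t,y)\ge0 .
\]
Duhamel's formula gives, for $y\in B'$,
\[
u(t,y)=\sum_{x\in B'}u(t_0,x)P^B(t_0,x;t,y)+\int_{t_0}^t\sum_{x\in B'}F(s,x)P^B(s,x;t,y)\,ds .
\]
Thus $u$ is a positive superposition of kernels. Each pole $(s,x)$ lies at time $t_0$ or on the inner boundary of $B'$. Let $M$ be the total weight of the poles with $s\le-3n^2$. By Lemma \ref{lem:ker}, $u\ge cMn^{-d}$ on $Q_n^+$.

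Only these poles contribute to $u$ on $Q_n^-$. Each of their kernels, extended by zero for $t<s$, is a solution in $[-5,-2;2]$ with mass at most $1$ at each time. By Lemma \ref{lem:max} it is at most $Cn^{-d}$ on $Q_n^-$. Hence $u\le CMn^{-d}$ on $Q_n^-$.
\end{proof}

Applying the theorem to $u-\inf u$ and $\sup u-u$, and adding the results, gives decay of oscillation. Namely, if $n\ge n_0$, the cylinder $z-(\frac72n^2,0)+Q_n$ is $\Lambda$-regular, and $u$ is a solution in $z+Q_{2n}$, then
\begin{equation}\label{osc}
\osc_{z+Q_{n/10}}u\le(1-C_H^{-1})\osc_{z+Q_{2n}}u .
\end{equation}

\subsection{Compactness and harmonic coordinates}

From now until the end of this section we assume the hypotheses of Theorem \ref{thm:LLT}. For a function $f$ on $\R\times\Z^d$, write $f^{(N)}(t,x)=f(N^2t,\lfloor Nx\rfloor)$. If $f$ is an integrable stationary field, then almost surely
\begin{equation}\label{erg}
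\int f^{(N)}\varphi\,dt\,dx\longrightarrow\E f\int\varphi\,dt\,dx
\end{equation}
whenever $\varphi$ is the indicator of a box or belongs to $C_c(\R^{1+d})$. For boxes with a corner at the origin this is Tempelman's ergodic theorem \cite[Chapter 6]{Kr}. The other cases follow by inclusion--exclusion and approximation.

We apply \eqref{erg} to $m^p$ and $r^q$ and use finite coverings. This gives a deterministic $\Lambda$ with the following almost sure property. For every $\eta>0$ and all large $N$, each cylinder $(t,x)+Q_n$ with
\[
\eta N\le n\le N,\qquad |t|\le N^2/\eta,\qquad |x|\le N/\eta
\]
is $\Lambda$-regular. Hence, for large $N$, \eqref{osc} can be iterated any prescribed number of times. The Arzel\`a--Ascoli argument then gives the next lemma.

\begin{lemma}\label{lem:comp}
The following holds almost surely. Let $\mathcal O\subset\R^{1+d}$ be open, and let $u_N$ be solutions in $\{(t,x):(t/N^2,x/N)\in\mathcal O\}$. Suppose that $u_N^{(N)}$ is locally bounded in $\mathcal O$ as $N\to\infty$. Then every sequence $N\to\infty$ has a subsequence along which $u_N^{(N)}$ converges locally uniformly to a continuous function. The same holds for solutions of $\partial_tu+\cL u=0$.
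\end{lemma}

To identify the limits we use harmonic coordinates, as in \cite{ACDS,BR}. The hypotheses of those papers do not cover our environments, so we give the construction.

\begin{lemma}\label{lem:Phi}
Almost surely there is a solution $\Phi:\R\times\Z^d\to\R^d$, with stationary spatial gradient, such that $N^{-1}\Phi^{(N)}(t,x)\to x$ locally uniformly. The field
\[
\Xi(t,x)=\sum_{y\sim x}a_t(xy)\big(\Phi(t,y)-\Phi(t,x)\big)^{\otimes2}
\]
is integrable, and $\Sigma:=\E\,\Xi$ is positive definite.
\end{lemma}

\begin{proof}
We construct the $i$-th component, which we also call $\Phi$. Let $\ell(x)=x_i$. For $k\ge1$, let $\cL^k$ and $P^k$ correspond to the conductances $a^k=a\wedge k$. The field
\[
\phi_k(t,y)=\int_{-\infty}^te^{-(t-s)/k}\sum_x(\cL^k\ell)(s,x)\,P^k(s,x;t,y)\,ds
\]
is stationary. It is bounded because $P^k$ is doubly stochastic. The function $v_k=\ell+\phi_k$ satisfies
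\begin{equation}\label{vk}
\partial_tv_k=\cL^kv_k-\phi_k/k .
\end{equation}
Multiply by $\phi_k$ and take expectations. Let $e_1,\dots,e_d$ be the edges leaving the origin in the positive directions. Stationarity gives
\[
\sum_j\E\big[a^k|\nb v_k|^2(e_j)\big]+\frac{\E\phi_k^2}k=\E\big[a^k\nb v_k(e_i)\big].
\]
By the Cauchy--Schwarz inequality, the left side is at most $\E a_0(e_i)$.

Truncation leaves $T$ unchanged and at most doubles $r$. So \eqref{gradE}, for pair (iii) and the conductances $a^k$, bounds $\nb v_k$ in $L^b(\mathbb P)$ uniformly in $k$. By H\"older's inequality, $a^k\nb v_k$ is bounded in $L^{2p/(p+1)}(\mathbb P)$. Also $\phi_k/k\to0$ in $L^2(\mathbb P)$.

Along a subsequence, $\nb v_k$ converges weakly to a stationary curl-free field $G$ with $\E G(e_j)=\delta_{ij}$. On the event $\{a\le M\}$ we have $a^k=a$ for $k\ge M$. Testing on these events shows that $a^k\nb v_k\rightharpoonup aG$ and that $\E[aG^2]<\infty$.

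Let $\dv$ be the lattice divergence, so that $\cL f=\dv(a\nb f)$. Define $\Phi$ by
\[
\Phi(0,0)=0,\qquad\nb\Phi(0,\cdot)=G(0,\cdot),\qquad\partial_t\Phi=\dv(aG).
\]
Integrate the gradient of \eqref{vk} over $[0,t]$ and pass to the weak limit. This shows that $\nb\Phi(t,\cdot)=G(t,\cdot)$ almost surely, for each $t$. By Fubini's theorem, $\Phi$ is almost surely a solution.

We turn to its growth. For large $n$, \eqref{erg} gives $\av{|G|+a|G|}_{Q_n}\le C$. Let $V=[-2,2;2]$. The Poincar\'e inequality gives $\av{|\Phi-\bar\Phi(t)|}_V\le Cn$. Testing the equation against $\zeta_0^2$ gives $|\bar\Phi(t)-\bar\Phi(0)|\le Cn$ for $|t|\le2n^2$. We also have the crude bound
\[
\osc_V\Phi\le Cn^{d+2}\av{|G|+a|G|}_{Q_n}\le Cn^{d+2}.
\]
To see it, join two points of $V$ through a time at which $\sum|\nb\Phi|$ is at most its time average. Now apply Lemma \ref{lem:max} to the subsolution $|\Phi-\bar\Phi(0)|$. As $\Phi(0,0)=0$, we get $|\Phi|\le Cn$ on $[-1,1;1]$ for all large $n$.

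Thus Lemma \ref{lem:comp} applies to $\Phi/N$. By \eqref{erg}, any limit has distributional gradient equal to the $i$-th unit vector. Its time derivative is the divergence of the constant vector $\E[aG]$, which is zero. The limit vanishes at the origin, so it equals $x_i$.

Finally, we return to the vector $\Phi$. For $\xi\ne0$, apply \eqref{gradE} to the solution $\xi\cdot\Phi$, whose gradient has mean $\xi$. This gives $\xi\cdot\Sigma\xi=\E\,\Gamma(\xi\cdot\Phi)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LLT}}

\begin{proof}
Fix an environment for which Lemmas \ref{lem:comp} and \ref{lem:Phi} hold, and for which \eqref{erg} holds for $m$, $\Xi$ and $|\Xi|$. Let $t_0>0$ and $f\in C_c^\infty(\R^d)$, and put
\[
v_N(s,x)=\sum_yP(s,x;N^2t_0,y)f(y/N),\qquad s\le N^2t_0 .
\]
These functions are uniformly bounded and satisfy $\partial_sv_N+\cL v_N=0$. Let $v$ be a subsequential limit of $v_N^{(N)}$ on $\{t<t_0\}$, as in Lemma \ref{lem:comp}.

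We first find the equation for $v$. Let $F\in C_c^\infty((-\infty,t_0)\times\R^d)$, and choose $R$ so that $F(t,x)=0$ for $|x|\ge R-1$. Define
\[
\psi(s,x)=F\big(s/N^2,\Phi(s,x)/N\big)\quad\text{for }|x|\le RN,
\]
and $\psi=0$ otherwise. For large $N$, Lemma \ref{lem:Phi} shows that $\psi$ vanishes near $|x|=RN$. It also shows that $\nb\Phi/N\to0$ uniformly on the relevant region. We expand $\cL\psi$ by Taylor's formula. Since $\partial_s\Phi=\cL\Phi$, the first-order terms cancel, and
\[
N^2(\partial_s-\cL)\psi=\partial_tF-\tfrac12D^2F:\Xi+o(1)|\Xi| .
\]
Here the derivatives of $F$ are evaluated at $(s/N^2,\Phi/N)$, and the $o(1)$ is uniform. Integration by parts gives $\int\sum_xv_N(\partial_s-\cL)\psi\,ds=0$. We divide by $N^d$ and use \eqref{erg} to obtain
\[
\int v\,\big(\partial_tF-\tfrac12\Sigma:D^2F\big)\,dt\,dx=0 .
\]

Next we find the terminal value. We have the energy inequality
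\[
\int_{-\infty}^{N^2t_0}\sum_ea|\nb v_N|^2\,ds\le\frac12\sum_yf(y/N)^2\le CN^d .
\]
It holds for the killed kernels, and passes to the limit by Fatou's lemma. Test the equation for $v_N$ against $\varphi(x/N)$, where $\varphi\in C_c^\infty(\R^d)$. The Cauchy--Schwarz inequality and \eqref{erg} for $m$ give
\[
\Big|\int\big(v(t,x)-f(x)\big)\varphi(x)\,dx\Big|\le C_{f,\varphi}\,(t_0-t)^{1/2}.
\]
So $v$ is the unique bounded solution of $\partial_tv+\frac12\Sigma:D^2v=0$ with terminal value $f$. In particular,
\begin{equation}\label{CLT}
\sum_yP(0,0;N^2t_0,y)f(y/N)=v_N(0,0)\longrightarrow\int k_{t_0}f\,dx .
\end{equation}

Now let $u_N=N^dP(0,0;\cdot,\cdot)$. By Lemma \ref{lem:max}, used at a scale which is a small multiple of $N$, the functions $u_N^{(N)}$ are locally bounded on $\{t>0\}$ as $N\to\infty$. Lemma \ref{lem:comp} applies to them. Since \eqref{CLT} holds for all $t_0$ and $f$, every continuous subsequential limit equals $k_t(x)$. This proves the locally uniform convergence.

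For the last assertion of the theorem, use $r\le CT^2$, take $q=\gamma/2$, and take $p$ large.
\end{proof}

\section{Gaussian bounds and examples}\label{sec:ex}

\subsection{Two-sided bounds}

The usual arguments, as in \cite{FS,De}, now give Gaussian estimates above the scale at which the environment becomes regular.

\begin{corollary}\label{cor:G}
Let $a\le1$, $n_*\ge n_0$, $t>0$ and $y\in\Z^d$. Assume that $z+Q_n$ is $\Lambda$-regular whenever $n_*\le n\le\sqrt t$ and $z\in[-2t,2t]\times B_{|y|}$. If $t\ge Cn_*(n_*+|y|)$, then
\begin{equation}\label{gauss}
ct^{-d/2}e^{-C|y|^2/t}\le P(0,0;t,y)\le Ct^{-d/2}e^{-c|y|^2/t}.
\end{equation}
The constants depend only on $d,p,q,\Lambda$.
\end{corollary}

\begin{proof}
For the lower bound, take $k=\lceil28(1+|y|^2/t)\rceil$ and define $n$ by $7kn^2=t$. Then $n\ge n_*$ and $|y|/k\le n/2$. Choose sites $0=y_0,\dots,y_k=y$ in $B_{|y|}$ with $|y_j-y_{j-1}|\le n$. Lemma \ref{lem:ker} gives $P(0,0;7n^2,y_1)\ge cn^{-d}$. By Theorem \ref{thm:H}, each further step from $(7jn^2,y_j)$ to $(7(j+1)n^2,y_{j+1})$ loses at most a factor $C_H$.

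For the upper bound, take $n=\sqrt t/3$. We apply Theorem \ref{thm:H} in each pair of variables and average, to get
\[
P(0,0;t,y)\le Cn^{-2d}\sum_{x',y'\in B_n}P(-7n^2,x';t+7n^2,y+y').
\]
Let $u$ be the solution starting from $\mathbf 1_{B_n}$ at time $-7n^2$, and put $f=e^{\lambda\cdot x}u$ with $|\lambda|\le1$. Since $a\le1$,
\[
\frac12\frac d{ds}\sum f^2=-\sum_{e=xx'}a\Big(f_x^2+f_{x'}^2-2\cosh\big(\lambda\cdot(x-x')\big)f_xf_{x'}\Big)\le C|\lambda|^2\sum f^2 .
\]
Therefore $P(0,0;t,y)\le Cn^{-d}\exp(-\lambda\cdot y+C|\lambda|n+C|\lambda|^2t)$. Take $\lambda$ to be a small multiple of $y/t$.
\end{proof}

\subsection{A sweeping window}

Tile $\Z^d$ by cubes of side $L$, and assign each edge to the cube containing its initial vertex. In each cube, open the $dL^d$ edges one at a time, each for one unit of time, in any cyclic order. Open edges have conductance $1$ and all others have conductance $0$. This is a lattice analogue of the scheme in \cite{BBJ}.

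Here $T\le dL^d$ everywhere, so every cylinder is regular with $\Lambda=\Lambda(d,p,q,L)$. Thus \eqref{gauss} holds for all $t\ge C(1+|y|)$, although only one edge in each cube conducts at any time.

\subsection{Dynamical percolation}

Let each edge refresh independently at rate $\mu>0$, taking conductance $1$ with probability $\varrho>0$ and $0$ otherwise. We use the stationary version of this process. The waiting time has an exponential tail, so Theorem \ref{thm:LLT} applies for every $\varrho$ and $\mu$. This includes the subcritical and critical phases. By monotonicity of $T$, the theorem also applies to every bounded stationary ergodic environment which dominates a dynamical percolation.

For the Gaussian bounds, note that the variables $n^{-2}\int_{-9n^2}^{9n^2}T_t(e)^{2q}\,dt$ are independent for different edges. Each of their moments is bounded uniformly in $n$. By the standard moment bound for independent sums, there is a $\Lambda$ such that
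\[
\mathbb P(Q_n\text{ is not $\Lambda$-regular})\le C_jn^{-j}\qquad\text{for every }j.
\]
After increasing $\Lambda$, it is enough to check cylinders with integer centers and radii. The Borel--Cantelli lemma then shows that Corollary \ref{cor:G} applies with $n_*=t^{\varepsilon/2}$, for any $\varepsilon\in(0,1/2)$. Almost surely, \eqref{gauss} holds for all large $t$ and all $|y|\le t^{1-\varepsilon}$. The constants depend on $d$, $\varrho$ and $\mu$.

\subsection{Sharpness of the exponent}\label{sec:sharp}

We construct a stationary ergodic environment with $a\le1$ in which $r$ and $T$ have all moments of order less than $d/2$, but the local limit theorem fails. The mechanism is trapping, as in the static counterexample of \cite{ADS}.

For each site $x$ and each $j\ge1$, take an independent Poisson process on $\R$ of intensity $2^{-j(d+2)}$. A point $s$ of this process creates a trap of level $j$ at $x$ during $[s,s+2\cdot4^j]$. Let $a_t(e)$ be the infimum of $1$ and of the numbers $(j4^j)^{-1}$, over all traps present at time $t$ at an endpoint of $e$. This environment is stationary and ergodic. For $0<q<d/2$,
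\[
\E a_0(e)^{-q}\le1+4\sum_j2^{-jd}(j4^j)^q<\infty .
\]
This bounds $\E r^q$. If $T_0(e)>L\ge1$, then by Jensen's inequality the average of $a_s(e)^{-q}$ over $[-L,L]$ is at least $(2L)^q$. Hence $\mathbb P(T_0(e)>L)\le C_qL^{-q}$ for every $q<d/2$.

Suppose that the conclusion of Theorem \ref{thm:LLT} holds. Choose $\eta>0$ so that $k_1-k_2\ge c>0$ on $[-\eta,\eta]^d$, and let $N=2^j$. Consider the event that some site $x\in B_{\eta N}$ has a point of level $j$ in $[0,N^2]$. These events are independent, and their probabilities are bounded below. So almost surely infinitely many of them occur.

At such a site, all adjacent conductances are at most $1/(jN^2)$ during $[N^2,2N^2]$. The assumed local limit theorem bounds $N^dP$ at $x$ and at its neighbors during this interval. The equation $\partial_tP=\cL P$ then gives
\[
N^d\big|P(0,0;N^2,x)-P(0,0;2N^2,x)\big|\le C/j .
\]
For large $j$ this contradicts $k_1-k_2\ge c$.

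\end{document}
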